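\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SMP}{SMP}
\DeclareMathOperator{\CON}{CON}
\newcommand{\gL}{\mathrel{\mathscr{L}}}
\newcommand{\gR}{\mathrel{\mathscr{R}}}
\newcommand{\gH}{\mathrel{\mathscr{H}}}
\newcommand{\gJ}{\mathrel{\mathscr{J}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\up}{^{\uparrow}}

\title{The complexity of subpower membership in finite semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Background and overview}
\label{sec:intro}

Let $S$ be a fixed finite semigroup. The \emph{subpower membership problem} $\SMP(S)$ asks, given a subset $A$ of a direct power $S^n$ and a tuple $b\in S^n$, whether $b$ lies in the subsemigroup $\langle A\rangle$ generated by $A$. If $S$ is a group, permutation group methods solve the problem in polynomial time~\cite{FHL}. Bulatov, Kozik, Mayr and Steindl~\cite{BKMS} showed that $\SMP(S)$ always belongs to PSPACE and that it can be NP-complete or PSPACE-complete. The general lower bounds known so far are due to Steindl~\cite{Ste19}.

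\begin{Proposition}
\label{prop:steindl}
Let $s$ be an element of a finite semigroup $S$ that lies in no subgroup.

\emph{(i)} If $rs=st=s$ for some $r,t\in S$, then $\SMP(S)$ is NP-hard.

\emph{(ii)} If $sts=s$, $se=s$ and $te=t$ for some $t,e\in S$, then $\SMP(S)$ is PSPACE-complete.\qed
\end{Proposition}

The complexity has been classified for commutative semigroups~\cite{BKMS}, for bands~\cite{Ste17}, and for combinatorial Rees matrix semigroups with or without adjoined identity~\cite{Ste19}. There is also a classification for inverse semigroups when inversion counts as an operation~\cite{FSTW}.

Two problems were left open in~\cite{BKMS}. Problem~6.2 there asks for the complexity in the case of \emph{completely regular} semigroups, that is, unions of groups, about which Proposition~\ref{prop:steindl} is silent. Steindl \cite[Problem~6.1]{Ste17} asked specifically whether the problem then lies in NP and whether it obeys a P/NP-complete dichotomy. Problem~6.1 of~\cite{BKMS} asks whether $\SMP(S)$ is always in P, NP-complete, or PSPACE-complete. We prove the following.
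\begin{itemize}
\item For \textbf{every} finite semigroup $S$, the problem $\SMP(S)$ is in P or is NP-hard, and a decidable algebraic criterion separates the two cases (Theorem~\ref{thm:dichotomy}).
\item If $S$ is completely regular, then $\SMP(S)$ is in P or is NP-complete (Theorem~\ref{thm:cr}). This settles the problem on completely regular semigroups and answers both of Steindl's questions affirmatively.
\item The P/NP-complete/PSPACE-complete trichotomy holds for all finite semigroups whose subgroups are solvable (Theorem~\ref{thm:solvable}).
\end{itemize}
We do not prove the trichotomy in full. What remains is to locate certain NP-hard cases with non-solvable subgroups between NP and PSPACE, see Subsection~\ref{subsec:solvable}. We also show that a related conjecture of Fleischer and Kufleitner~\cite{FK}, in which the semigroups belong to the input, is false unless $\mathrm{NP}=\mathrm{PSPACE}$.

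Our method has parallels in a paper on a different subject. Volkov, Silva and Soares~\cite{VSS} studied varieties whose finitely generated members have finitely many $\mathscr R$-classes. They first reduce to the completely regular case by asking whether the group elements form a one-sided ideal. Then, in the proof of their Theorem~4.1, they discard the groups of the kernel, keep only the action of the higher components on its $\mathscr R$-classes, and induct on those components. In the induction, blocks of a product that come from a higher component are contracted to short ones.

We use similar steps to decide which $\mathscr R$-classes the kernel of $\langle A\rangle$ reaches. This question is a membership problem for strictly higher $\mathscr J$-classes of $S$, in which the target tuple is replaced by a product of subsets. The new problem reduces back to the old one, so a single recursion of bounded depth yields both the algorithm and the lower bound. Contraction yields the NP upper bounds. The greedy part of our algorithm has precursors in the algorithms for bands~\cite{Ste17} and for the transformations of a 2-element set~\cite{BKMS}. The group part rests on a dichotomy of Feder and Vardi~\cite{FV,Fed}.

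Section~\ref{sec:prelim} gathers facts about semigroups and groups. Section~\ref{sec:constructions} sets up the auxiliary problems. We separate P from NP-hardness in Section~\ref{sec:P} and prove the NP upper bounds in Section~\ref{sec:NP}. Section~\ref{sec:final} discusses the remaining case and the conjecture from~\cite{FK}.

\section{Preliminaries}
\label{sec:prelim}

The facts on finite semigroups quoted without proof can be found in~\cite{Alm}. All hardness results refer to polynomial-time many-one reductions.

\subsection{Finite semigroups}

Throughout, $S$ is a finite semigroup, $N:=|S|$, and $E$ is the set of idempotents of $S$. We fix an integer $\omega\ge2$ with $s^\omega\in E$ for all $s\in S$. The set of \emph{group elements} is $\Gr S:=\{s\mid s^{\omega+1}=s\}$. We call the elements of the ideal $SES$ \emph{long}; every product of $N$ elements is long. The \emph{kernel} of a semigroup is its least ideal. We use without comment that $xy\gJ x$ implies $xy\gR x$, and dually. For a $\mathscr J$-class $J$ we put $J\up:=\{s\mid J\subseteq S^1sS^1\}$.

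The finite semigroups all of whose regular elements are group elements form a pseudovariety, denoted by $\DS$. Its basic properties are as follows.

\begin{Lemma}
\label{lm:DS}
Let $S\in\DS$.

\emph{(i)} Every regular $\mathscr J$-class $J$ is completely simple, and $J\up$ is a subsemigroup with kernel $J$.

\emph{(ii)} The kernel of a subsemigroup $T=\langle A\rangle$ of $S^n$ equals $T\cap(J_1\times\dots\times J_n)$ for some regular $\mathscr J$-classes $J_1,\dots,J_n$ of $S$. It contains each group element that is a product involving all elements of $A$.\qed
\end{Lemma}

\subsection{Computing in groups}

Let $\Gamma$ be a fixed finite group and let a subgroup $H\le\Gamma^n$ be given by generators. In polynomial time one can test membership in $H$, express a member by a straight-line program over the generators, and find generators for the subgroup of tuples trivial in prescribed coordinates~\cite{FHL}. One can also compute the solution coset of a system of coset constraints of bounded arity~\cite{FV}.

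A \emph{heap word} is a group word of the form $x_{i_1}x_{i_2}^{-1}x_{i_3}\cdots x_{i_{2r}}^{-1}x_{i_{2r+1}}$. Heap words preserve all cosets. A ternary operation $m$ is \emph{Mal'tsev} if $m(x,x,y)=m(y,x,x)=y$. The next result is essentially the dichotomy for near subgroups from~\cite{FV,Fed}. We derive the form that we need from standard theorems.

\begin{Proposition}
\label{prop:groups}
Fix a set $\mathcal Y$ of subsets of $\Gamma$. Consider the task of finding a tuple $x$ in a given coset $H\gamma\subseteq\Gamma^n$ that obeys given constraints $x_j\in Y$ with $Y\in\mathcal Y$. If some ternary heap word is Mal'tsev on $\Gamma$ and preserves every member of $\mathcal Y$, the task can be solved in polynomial time. Otherwise it is NP-hard to decide whether $x$ exists.
\end{Proposition}

\begin{proof}
A \emph{representation} of $R\subseteq\Gamma^n$ is a subset with the following property: whenever two tuples of $R$ agree before a coordinate $i$ and have entries $a,b$ at $i$, the subset contains two such tuples. Let $m$ be a fixed Mal'tsev operation. Given a representation of an $m$-invariant set $R$ and an $m$-invariant constraint, the algorithm of Bulatov and Dalmau~\cite{BD} computes in polynomial time a representation, of size $O(n)$, of the set of tuples in $R$ obeying the constraint. A representation of $H\gamma$ is obtained from the subgroups of $H$ that are trivial on initial segments of coordinates. This proves the first claim.

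Now consider the constraint language consisting of $\mathcal Y$ and all cosets in finite powers of $\Gamma$, and let $\mathbf A$ be its algebra of polymorphisms. An $r$-ary polymorphism belongs to the least coset in $\Gamma^{\Gamma^r}$ containing the $r$ projections, and so is induced by a heap word. In particular, $\mathbf A$ is idempotent. If $\mathbf A$ has no Taylor term, then a finite sublanguage has an NP-complete constraint satisfaction problem~\cite{BJK}. By solving the coset constraints we reduce that problem to ours.

Suppose that $\mathbf A$ has a Taylor term. A subalgebra $B$ of $C$ is \emph{absorbing} if some term takes values in $B$ whenever at most one of its arguments is in $C\setminus B$. Barto, Kozik and Stanovsk\'y~\cite{BKS} proved two facts about finite idempotent algebras. An abelian one has no proper absorbing subalgebra. One that has a Taylor term, and no subalgebra with a proper absorbing subalgebra, has a Mal'tsev term.

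If $B$ were a proper absorbing subalgebra of $C\le\mathbf A$, we could take $b\in B$ and $c\in C\setminus B$ and intersect both $B$ and $C$ with the coset $b\langle b^{-1}c\rangle$. Heap words are affine on this coset, so we would contradict the first fact. By the second fact $\mathbf A$ has a Mal'tsev term, and we are in the situation of the first claim.
\end{proof}

The kernel of $\langle A\rangle$ may have exponentially many $\mathscr R$- and $\mathscr L$-classes. Its groups are nevertheless easy to compute. The argument imitates the equivalence test for weighted automata, cf.~\cite{Tze}.

\begin{Lemma}
\label{lm:generators}
Let $S\in\DS$. Given $A\subseteq S^n$ and an idempotent $g$ in the kernel of $T:=\langle A\rangle$, one can compute in polynomial time a set $W$ of words over $A$ such that the elements $gwg$, $w\in W$, generate the group $gTg$.
\end{Lemma}

\begin{proof}
Let $L_j$ and $G_j$ be the $\mathscr L$-class and the $\mathscr H$-class of $g_j$. For $w\in T^1$ put
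\[
\psi(w):=(g_jw_jz)_{1\le j\le n,\ z\in L_j}\in G:=\prod_j G_j^{L_j}.
\]
For $a\in A$ we have $a_jL_j\subseteq L_j$, and the $(j,z)$-entry of $\psi(wa)$ is the $(j,a_jz)$-entry of $\psi(w)$. Thus $\psi(wa)=\theta_a(\psi(w))$ for an endomorphism $\theta_a$ of $G$.

Let $W$ initially consist of the empty word. As long as there are $w\in W$ and $a\in A$ with $\psi(wa)\notin\langle\psi(W)\rangle$, add $wa$ to $W$. This happens at most $\log_2|G|=O(n)$ times. The final subgroup is invariant under all $\theta_a$ and so contains $\psi(T^1)$. It remains to project to the entries $(j,g_j)$.
\end{proof}

\section{Two constructions}
\label{sec:constructions}

In this section we assume that
\begin{equation}
ESE\subseteq\Gr S.\tag{A}
\end{equation}
Regular elements lie in $ESE$, so (A) implies $S\in\DS$.

A \emph{list} is a subset of $S$, and a \emph{family} is a set of lists that includes $\varnothing$. For a family $\F$ we define a problem $\CON(\F)$. An instance consists of a finite alphabet $A$, some \emph{constraints} $(\varphi,F)$, where $\varphi\colon A^+\to S$ is a homomorphism and $F\in\F$, and some \emph{occurrence conditions} $X\subseteq A$. A solution is a word $w\in A^+$ that satisfies $\varphi(w)\in F$ for every constraint and contains a letter from every $X$. The question is whether a solution exists.

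We call $\F$ \emph{closed} if for all $F\in\F$ and all $s,t\in S$ with $sts=s$ there are $F',F''\in\F$ such that
\begin{align}
\{x\in Sst\mid xs\in F\}&\subseteq F'\subseteq\{x\in S\mid xs\in F\},\label{eq:right}\\
\{x\in tsS\mid sx\in F\}&\subseteq F''\subseteq\{x\in S\mid sx\in F\}.\label{eq:left}
\end{align}
Given $h,k\in E$, we may apply \eqref{eq:right} with $s=t=k$ and then \eqref{eq:left} with $s=t=h$. This produces a list $F^*\in\F$ with
\begin{equation}
\label{eq:star}
F\cap hSk\subseteq F^*\quad\text{and}\quad hF^*k\subseteq F.
\end{equation}

The first construction turns $\SMP(S)$ into a problem of this kind. Put $U:=\{1\}$ if $SE\subseteq\Gr S$, that is, if $\Gr S$ is a left ideal, and $U:=SES$ otherwise. Dually, $V:=\{1\}$ if $ES\subseteq\Gr S$, and $V:=SES$ otherwise. Let $\F_S$ consist of $\varnothing$ and the lists
\[
\{x\in S\mid uxv=b\},\qquad u\in U,\ v\in V,\ b\in S.
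\]
Let $\F_0$ consist of $\varnothing$ and all singletons.

\begin{Lemma}
\label{lm:first}
The families $\F_S$ and $\F_0$ are closed. If $S$ has two distinct comparable idempotents, then $\CON(\F_S)$ and $\CON(\F_0)$ reduce to $\SMP(S)$.
\end{Lemma}

\begin{proof}
We treat $\F_S$; for $\F_0$ one reads the proof with $U=V=\{1\}$. By duality it suffices to check \eqref{eq:right}. If $V=SES$, replace $v$ by $sv$. If $V=\{1\}$, take $F':=\{x\mid ux=bt\}$ when $bts=b$, and $F':=\varnothing$ otherwise.

An instance of $\SMP(S)$ is the same thing as a system of constraints with singleton lists. If $U=SES$, we add a letter $\vdash$ and choose $e\in E$ and $a=ae\notin\Gr S$. We map $\vdash$ to $a$, map all other letters to $e$, and require the value $a$. A word that does not start with $\vdash$ has its value in $eSe\subseteq\Gr S$. A word that starts with $\vdash$ and contains it $r$ times has value $a^r$. Hence the constraint says that $\vdash$ occurs exactly once, at the beginning. If $V=SES$, we add a final letter $\dashv$ in the dual way.

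The condition $u\varphi(w)v=b$ becomes a singleton constraint once we map the added letters to $u$ and $v$. Finally, let $f<e$ be idempotents. An occurrence condition $X$ is expressed by mapping $X$ to $f$, mapping all other letters to $e$, and requiring the value $f$. We impose it also for $X=A$.
\end{proof}

We call $\F$ \emph{left sensitive} if there are $F\in\F$, $h\in E$, $x\in F\cap hS$ and an idempotent $g\in hS$ such that $g\gL x$ and $gx\notin F$. For disjoint sets $X,Z$ of letters, the \emph{precedence condition} $X\prec Z$ says that some letter of $X$ occurs with no letter of $Z$ before it.

\begin{Lemma}
\label{lm:precedence}
If $\F$ is closed and left sensitive, then precedence conditions can be expressed in $\CON(\F)$.
\end{Lemma}

\begin{proof}
The elements $e_1:=x^\omega h$ and $e_2:=gh$ form a left zero semigroup on which $h$ acts as a two-sided identity. Applying \eqref{eq:right} with $s=x$ and $t=x^{\omega-1}h$, we obtain $F'\in\F$ with $e_1\in F'$ and $e_2\notin F'$. Map $X$ to $e_1$, $Z$ to $e_2$, and the other letters to $h$. Use the list $F'$ and add the occurrence condition $X$.
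\end{proof}

\emph{Right sensitive} families are defined dually. They let us control last occurrences.

The second construction retains of a list only the information about which $\mathscr R$-classes it meets. For $F\in\F$, a regular $\mathscr J$-class $J$, an element $a\in S$ and idempotents $h,k\in J\up$, put
\[
P(F,J,a,h,k):=\{p\in S\mid paz\in F\cap J\ \text{ for some }z\in hJk\}.
\]
These lists form the \emph{left derived family} $\F^\ell$. The \emph{right derived family} $\F^r$ is dual.

\begin{Lemma}
\label{lm:derived}
If $\F$ is closed, so is $\F^\ell$. If, in addition, $\F$ is left sensitive, then $\CON(\F^\ell)$ reduces to $\CON(\F)$.
\end{Lemma}

\begin{proof}
For the list $P(F,J,a,h,k)$, condition \eqref{eq:right} is satisfied by $P(F,J,sa,h,k)$. Condition \eqref{eq:left} is satisfied by $P(F'',J,a,h,k)$ if $s\in J\up$, and by $\varnothing$ otherwise.

Take an instance over $A$ with constraints $(\varphi_j,P(F_j,J_j,a_j,h_j,k_j))$, $j=1,\dots,n$. We may assume that its lists are non-empty, so that $a_j\in J_j\up$. We may also assume that $\varphi_j(A)\subseteq J_j\up$, since a letter violating this occurs in no solution. Add a letter $\#$ and sets of letters $C_j:=\{j\}\times h_jJ_jk_j$, and extend $\varphi_j$ by
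\[
\#\mapsto a_jh_j,\qquad
(i,z)\mapsto\begin{cases}h_j&\text{if }i<j,\\ z&\text{if }i=j,\\ k_j&\text{if }i>j.\end{cases}
\]
As the new list for $\varphi_j$ take $F_j'\in\F$ with $F_j\cap Sk_j\subseteq F_j'$ and $F_j'k_j\subseteq F_j$. Impose the occurrence conditions $C_1,\dots,C_n$ and the condition $\{\#\}\prec\bigcup_jC_j$. Impose also $X\prec\{\#\}$ for $X=A$ and for each old occurrence condition $X$.

If $w$ solves the old instance with witnesses $z_j$, then $w\#(1,z_1)\cdots(n,z_n)$ solves the new one. Conversely, a solution of the new instance has the form $w\#w'$, where $w\in A^+$ meets the old occurrence conditions and $w'$ contains a letter from each $C_j$. Then $z_j:=h_j\varphi_j(w')k_j$ lies in $h_jJ_jk_j$, and $\varphi_j(w)a_jz_j\in F_j\cap J_j$. Thus $w$ solves the old instance.
\end{proof}

The \emph{descendants} of $\F$ are $\F$ itself and all families obtained from it by repeatedly passing from a left sensitive family to its left derived family, or from a right sensitive family to its right derived family. They are finite in number, being sets of subsets of $S$.

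\section{Polynomial time versus NP-hardness}
\label{sec:P}

Several proofs below reduce from the satisfiability problem. The literals of the given formula then serve as letters, $\bar\ell$ is the negation of $\ell$, and the variables are linearly ordered. The device of sending earlier variables to a left identity and later ones to a right identity, already used above, is taken from Steindl's proof of Proposition~\ref{prop:steindl}(i).

\subsection{Reduction to the completely regular part}

We need one more condition:
\begin{equation}
p^{\omega+1}q=pq=pq^{\omega+1}\quad\text{for all }p\in ES,\ q\in SE.\tag{B}
\end{equation}
If $S$ has no two distinct comparable idempotents, then $SES$ is the kernel of $S$, and both (A) and (B) hold.

\begin{Lemma}
\label{lm:AB}
If \emph{(A)} or \emph{(B)} fails, then $\SMP(S)$ is NP-hard.
\end{Lemma}

\begin{proof}
By Proposition~\ref{prop:steindl}(i) we may assume (A). Up to duality, there are $e,f\in E$, $p=ep$ and $q=qf$ such that $b:=pq$ satisfies $p^\omega b\ne b$. As $pe\in eSe$ is a group element, $pe=(pe)^{\omega+1}=p^\omega pe$. Hence $b\notin peS^1$. The idempotent $g:=(peb)^\omega\in eS$ is $\mathscr L$-related to $b$ and $gb\ne b$, so $\F_0$ is left sensitive. By Lemma~\ref{lm:first} it suffices to show that $\CON(\F_0)$ is NP-hard.

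For a formula with $m$ variables, let $A_i$ consist of the two literals of the $i$th variable, and let $A_{m+1}:=\{\#\}$. Impose $A_i\prec\bigcup_{j>i}A_j$ for $i\le m+1$, and $X\prec\{\#\}$ for every clause $X$. For each $i\le m$, map $A_j$ to $e$, $p$, $q$ or $f$ according as $j<i$, $j=i$, $j=i+1$ or $j>i+1$, and require the value $b$.

The true literals of a satisfying assignment, written in order and followed by $\#$, form a solution. Conversely, since $p^2=pep$ and $b\notin peS^1$, in any solution the first letter from $A_i$ is immediately followed by the first letter from $A_{i+1}$. So the solution starts with $\ell_1\cdots\ell_m\#$, where $\ell_i\in A_i$, and these literals satisfy the formula.
\end{proof}

The next lemma allows us to insert idempotents near both ends of a product, and hence to work inside the completely regular semigroup $ESE$.

\begin{Lemma}
\label{lm:insert}
Assume \emph{(A)} and \emph{(B)}. Then $usv=us^{\omega+1}v$ whenever $s$ is long, $u\in U\cup SES$ and $v\in V\cup SES$.
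\end{Lemma}

\begin{proof}
It suffices to treat $u\in U$ and $v\in V$. Write $x\sim y$ if $uxv=uyv$ for all such $u,v$; this is a congruence. For $p\in ES$ we have $p\sim p^{\omega+1}$: if $V=\{1\}$, then $p$ is a group element, and otherwise (B) applies. Dually, $q\sim q^{\omega+1}$ for $q\in SE$. A long element has the form $s=qp$ with such $q$ and $p$. It is therefore congruent to $q^{\omega+1}p^{\omega+1}\in ESE\subseteq\Gr S$, whence $s\sim s^{\omega+1}$.
\end{proof}

\subsection{Forbidden configurations}

From here until Subsection~\ref{subsec:characterization} we assume (A) and (B). Consider the following conditions on a family $\F$. In the first three, $F\in\F$, $h,k\in E$ and $x,y\in F\cap hSk$ are arbitrary.
\begin{itemize}
\item[(T1)] $F$ meets $xKk$, where $K$ is the kernel of $\langle x,y,h,k\rangle$.
\item[(T2)] If $x\gJ y$, then $F$ meets the $\mathscr H$-class $R_x\cap L_y$.
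\item[(T3)] If $x\in Sy$, then $(xy^{\omega-1})^\omega y\in F$.
\item[(T4)] There is a ternary heap word that is Mal'tsev on every maximal subgroup $G$ of $S$ and preserves all sets $F\cap G$ with $F\in\F$.
\end{itemize}
We call $\F$ \emph{tame} if it satisfies (T1)--(T4) and the duals of (T1) and (T3).

\begin{Proposition}
\label{prop:hard}
If $\F$ is closed and not tame, then $\CON(\F)$ is NP-hard.
\end{Proposition}

\begin{proof}
Up to duality there are four cases. The list $F^*$ is as in \eqref{eq:star}.

\smallskip

\emph{Case 1: \textup{(T1)} fails.} The letters are the literals, and the clauses are occurrence conditions. For each literal $\ell$ we take a constraint with list $F^*$ that maps $\ell$ to $x$, $\bar\ell$ to $y$, the literals of earlier variables to $h$, and those of later variables to $k$. The true literals of a satisfying assignment, written in order, give the values $x$ and $y$ only and so form a solution.

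We must exclude solutions that contain both $\ell$ and $\bar\ell$. For such a word, the value $s$ of the constraint for $\ell$ satisfies $hsk\in F\cap hKk$ by Lemma~\ref{lm:DS}(ii). If this set is empty, we are done. Otherwise take $z\in F\cap hKk$. The idempotent $g:=(xz)^\omega$ is $\mathscr L$-related to $z$, and $gz\in xKk$ is not in $F$. So $\F$ is left sensitive, and we may add the conditions $\{\ell,\bar\ell\}\prec Z$, where $Z$ is the set of literals of later variables. Now let $\ell$ be the one of the two complementary literals that occurs first. Then $hsk\in xS^1\cap Kk\subseteq xKk$, which is disjoint from $F$, a contradiction.

\smallskip

\emph{Case 2: \textup{(T2)} fails.} For $g:=(xy)^\omega$, both $gy$ and $xg$ lie in $R_x\cap L_y$. Hence $\F$ is both left and right sensitive. Put $d:=x(xyx)^{\omega-1}x$, so that $xyd=x$.

The letters are the literals $\ell$, their copies $\ell'$, and $\#$. We impose $X\prec\{\#\}$ for each clause $X$. We require that the first $\#$ precede all copies and that the last $\#$ follow all literals. For each literal $\ell$ we take the constraint with list $F^*$ given by
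\[
\ell\mapsto x,\qquad \#\mapsto y,\qquad \ell'\mapsto d,\qquad \bar\ell\,'\mapsto y^\omega,
\]
where the other literals go to $h$ and the other copies go to $k$.

Given a satisfying assignment, write its true literals, then $\#$, then their copies. Each constraint takes the value $xyd=x$ or $yy^\omega=y$, so this word is a solution. Conversely, suppose that $\ell$ occurs before the first $\#$ in a solution, and let $s$ be the value of its constraint. Then $hsk\in F\cap R_x$, so $hsk\notin L_y$. Hence the last of the letters $\#,\ell',\bar\ell\,'$ in the solution is $\ell'$. This cannot hold for both $\ell$ and $\bar\ell$. Thus the literals before the first $\#$ are consistent, and they satisfy the formula.

\smallskip

\emph{Case 3: \textup{(T4)} fails.} Let $\Gamma$ be the direct product of the maximal subgroups $G$ of $S$, and let $\mathcal Y$ consist of the preimages in $\Gamma$ of the sets $F\cap G$. The problem in Proposition~\ref{prop:groups} is NP-hard. Given an instance with coset $H\gamma$, use the generators of $H$ and its identity as letters. Each constraint has the form $\varphi(w)s\in F$, where $s\in G$ and $\varphi$ takes values in $G$. By \eqref{eq:right} with $t=s^{-1}$, it is equivalent to $\varphi(w)\in F'$.

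\smallskip

\emph{Case 4: \textup{(T4)} holds and \textup{(T3)} fails.} Put $f:=y^\omega h$ and $d:=xy^{\omega-1}h$, and let $F'$ be given by \eqref{eq:right} with $s=y$ and $t=y^{\omega-1}h$. Then
\begin{equation}
\label{eq:df}
d,f\in hSh,\qquad f^2=f,\qquad df=d,\qquad d,f\in F',\qquad d^\omega\notin F'.
\end{equation}
If $fd^\omega\notin F'$ but $fd^r\in F'$ for some $r\ge1$, we replace $d$ by $fd^r$. This preserves \eqref{eq:df} and gives $fd=d$. So we may assume that either
\begin{itemize}
\item[(a)] $fd^\omega\in F'$, or
\item[(b)] $fd^r\in F'$ implies $d^r\in F'$ for all $r\ge1$.
\end{itemize}
On a cyclic group, a Mal'tsev heap word is $x_1x_2^{-1}x_3$. By (T4) the set $F'\cap\langle d\rangle$ is therefore a coset. Thus there is $\rho>1$ such that $d^r\in F'$ if and only if $r\equiv1\pmod\rho$.

The letters are the literals and $\#$. For each pair $\ell,\bar\ell$ and each non-empty $Y\subseteq\{\ell,\bar\ell\}$, map $Y$ to $d$, $\#$ to $f$, and the other letters to $h$, and use the list $F'$. If letters of $Y$ occur $r\ge1$ times, the value is $d^r$ or $fd^r$. It is $d^r$ if one of them precedes the first $\#$.

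In situation (a), the $\mathscr L$-related idempotents $fd^\omega$ and $d^\omega$ show that $\F$ is left sensitive. We impose $X\prec\{\#\}$ for each clause $X$, and call a literal \emph{chosen} if it occurs before the first $\#$. In situation (b), we use the clauses as occurrence conditions and call a literal chosen if it occurs at all.

In both situations the true literals of a satisfying assignment, followed by $\#$, form a solution. Conversely, in a solution every clause has a chosen literal. If $\ell$ and $\bar\ell$ were both chosen and occurred $r$ and $r'$ times, we would have $r\equiv r'\equiv r+r'\equiv1\pmod\rho$, which is impossible.
\end{proof}

\subsection{The algorithm}

In this subsection $\F$ is a closed family all of whose descendants are tame. Fix $F\in\F$, a regular $\mathscr J$-class $J$ and idempotents $h,k\in J\up$ such that $F\cap hJk\ne\varnothing$. We call $p$ \emph{viable} if $p\in hS$ and $pS^1$ meets $F\cap hJk$. Dually, $q$ is \emph{coviable} if $q\in Sk$ and $S^1q$ meets this set.

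\begin{Lemma}
\label{lm:viable}
\emph{(i)} For $p\in hS$ and $a\in S$, the element $pa$ is viable if and only if $p\in P(F,J,a,h,k)$.

\emph{(ii)} If $\F$ is not left sensitive, then all elements of $hS\cap J\up$ are viable.

\emph{(iii)} If $p$ and $p'$ are viable, then so are $p^\omega$ and $p^\omega p'$.
\end{Lemma}

\begin{proof}
Let $p\in hS$ and $x=ps\in F\cap hJk$. Then $x=p(sk)$, and (B) gives $p^\omega x=x$. Hence $p^\omega$ is viable, and $x=pz$ with $z:=p^{\omega-1}x\in hJk$. Applied to $pa$, this proves the direct implication in (i); the converse is obvious.

For (ii), take $x\in F\cap hJk$ and $p\in hS\cap J\up$. The idempotent $(px)^\omega\in hS$ is $\mathscr L$-related to $x$, so $(px)^\omega x\in F\cap hJk$.

It remains to treat $p^\omega p'$, and by (ii) we may assume that $\F$ is left sensitive. Then $\F^\ell$ is tame. Take $y\in p'S^1\cap F\cap hJk$. The idempotent $x_1:=p^\omega h$ and the element $y_1:=yh$ lie in $hSh$. They are viable, since $x_1x=x$ and $y_1y^\omega=y$. By (i), the viable elements of $hSh$ are exactly those in $P(F,J,h,h,k)$. So (T1) for this list gives a viable element $x_1z$ with $z$ in the kernel of $\langle x_1,y_1,h\rangle$. As $z$ is a product involving $y_1$, we have $x_1z\in x_1y_1S^1\subseteq p^\omega p'S^1$.
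\end{proof}

\begin{Proposition}
\label{prop:algorithm}
Given $A\subseteq S^n$, idempotents $h,k\in A$ and lists $F_1,\dots,F_n\in\F$, one can decide in polynomial time whether $h\langle A\rangle k$ meets $F_1\times\dots\times F_n$, and if it does, compute a straight-line program for a common element.
\end{Proposition}

\begin{proof}
Put $T:=\langle A\rangle$, call the common elements \emph{solutions}, and let $J_1,\dots,J_n$ be as in Lemma~\ref{lm:DS}(ii). The \emph{depth} of the instance is $\max_j|J_j\up|\le N$. We induct on the depth, for all descendants of $\F$ at once. The basis is the trivial case $n=0$, to which we assign depth $0$.

A generator other than $h,k$ is \emph{useless} if it occurs in no product $hwk$ that is a solution. Whenever we detect a useless generator, we delete it and start again. This does not increase the depth.

\smallskip

\emph{Step 1: the $\mathscr J$-classes.} If some set $F_j\cap h_jJ_j\up k_j$ is empty, there is no solution. Otherwise, by (T1), any two elements of this set lie $\mathscr J$-above a third one. So there is a least $\mathscr J$-class $J$ that meets the set, and $J$ is regular by (A). If $J\ne J_j$, then $a_j\notin J\up$ for some $a\in A$, and $a$ is useless.

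We may therefore assume that $F_j$ meets $h_jJ_jk_j$ for all $j$. Call a tuple viable if, for every $j$, its $j$th entry is viable with respect to $F_j,J_j,h_j,k_j$, and define coviable tuples likewise. Apply (T1) and its dual to the $j$th entry of a solution and an element of $F_j\cap h_jJ_jk_j$. We see that every solution is viable and coviable.

\smallskip

\emph{Step 2: the $\mathscr R$-classes.} We look for a viable element in the kernel of $T$. If $\F$ is not left sensitive, $(h\prod_{a\in A}a)^\omega$ will do. Otherwise we maintain a set $D\subseteq A$ containing $h$ and a viable product $p\in\langle D\rangle$ involving all elements of $D$. Initially $D=\{h\}$ and $p=h$.

Suppose that $D\ne A$, and put $Z:=\{j\mid p_j^\omega\notin J_j\}$. For each $a\in A\setminus D$ we search for $x\in h\langle D\rangle$ such that $x_ja_j$ is viable for all $j\in Z$. By Lemma~\ref{lm:viable}(i) this means that
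\begin{equation}
\label{eq:sub}
x_j\in P(F_j,J_j,a_j,h_j,k_j)\quad\text{for all }j\in Z.
\end{equation}
Repeating the factor $h$ if necessary, we can write any such $x$ as $x'\beta$, where $x'\in h\langle D\rangle$ and $\beta$ is a product of $N$ elements of $D$. By Lemma~\ref{lm:insert}, $x\beta^\omega$ also satisfies \eqref{eq:sub}. It therefore suffices to solve, for each of the at most $|D|^N$ products $\beta$, the instance in the coordinates $Z$ with generators $D\cup\{\beta^\omega\}$, idempotents $h,\beta^\omega$, and the lists from \eqref{eq:sub}. These lists belong to $\F^\ell$. In coordinate $j\in Z$, the kernel of the new instance lies in the $\mathscr J$-class of $p_j^\omega$, which is strictly above $J_j$. So the depth is smaller, and the induction hypothesis applies.

If we find $x$ for some $a$, we add $a$ to $D$ and replace $p$ by $p^\omega xa$. The new element is viable in the coordinates $j\in Z$ by Lemma~\ref{lm:viable}(iii). In the other coordinates it is $\mathscr R$-related to the viable element $p_j^\omega$.

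Suppose that the search fails for every $a$. If a solution $hwk$ had a factor outside $D$, its prefix ending with the first such factor would be viable, contrary to the failure. So either $k\notin D$ and there is no solution, or all generators outside $D$ are useless.

When $D=A$ is reached, $p^\omega$ is the desired element. Dually, we find a coviable element $q$ of the kernel. The idempotent $g:=(p^\omega q)^\omega$ is then viable and coviable.

\smallskip

\emph{Step 3: the group.} We claim that if there is a solution $y$, then there is one in $gTg$. The element $gy^\omega$ is viable because it is $\mathscr R$-related to $g$. It is coviable by the dual of Lemma~\ref{lm:viable}(iii). Thus $F_j\cap h_jJ_jk_j$ meets both the $\mathscr R$-class and the $\mathscr L$-class of $g_jy_j^\omega$. By (T2) it contains some $z_j\gH g_jy_j^\omega$. Now $z_jy_j^{\omega-1}\gH g_jy_j^{\omega-1}$, so (T3) gives
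\[
(g_jy_j^{\omega-1})^\omega y_j=(z_jy_j^{\omega-1})^\omega y_j\in F_j.
\]
Hence $\tilde y:=(gy^{\omega-1})^\omega y$ is a solution, and $\tilde y\gR g$. By the dual argument, $\tilde y(\tilde y^{\omega-1}g)^\omega$ is a solution as well. It lies in $gTg$, as claimed.

We compute generators of $gTg$ by Lemma~\ref{lm:generators}. By (T4), Proposition~\ref{prop:groups} applies to the direct product $\Gamma$ of the maximal subgroups of $S$, and it completes the search. The procedure makes polynomially many calls of smaller depth and otherwise runs in polynomial time.
\end{proof}

\subsection{Characterization}
\label{subsec:characterization}

\begin{Theorem}
\label{thm:dichotomy}
Let $S$ be a finite semigroup. If $S$ satisfies \emph{(A)} and \emph{(B)} and all descendants of $\F_S$ are tame, then $\SMP(S)$ is in P. Otherwise $\SMP(S)$ is NP-hard.
\end{Theorem}

\begin{proof}
\emph{Hardness}. By Lemma~\ref{lm:AB} we may assume that (A) and (B) hold and that some descendant $\F$ is not tame. Suppose that $S$ had no two distinct comparable idempotents. Then $\F_S=\F_0$, and this family is clearly tame. It would not be sensitive on either side, since $hS$ would be a single $\mathscr R$-class and $Sh$ a single $\mathscr L$-class for each $h\in E$. So it would have no other descendants, a contradiction.

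Hence Lemma~\ref{lm:first} applies. Together with Lemma~\ref{lm:derived} and its dual, it shows that $\F$ is closed and that $\CON(\F)$ reduces to $\SMP(S)$. Now use Proposition~\ref{prop:hard}.

\smallskip

\emph{Tractability}. Given $A$ and $b$, we first test all products of fewer than $4N$ generators. A longer product can be written as $u\alpha w\beta v$, where $\alpha$ and $\beta$ are products of $N$ generators. Here $u$ is empty if $U=\{1\}$ and is a product of $N$ generators otherwise, and similarly for $v$. By Lemma~\ref{lm:insert} the product equals $u\,\alpha^\omega(\alpha w\beta)\beta^\omega v$. So it suffices to run through the polynomially many choices of $u,\alpha,\beta,v$ and ask whether $\alpha^\omega\langle A\rangle\beta^\omega$ contains an $x$ with $u_jx_jv_j=b_j$ for all $j$. After adding $\alpha^\omega$ and $\beta^\omega$ to $A$, we decide this by Proposition~\ref{prop:algorithm}.
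\end{proof}

The criterion is decidable. The descendants can be listed, and (T4) involves only the finitely many ternary operations induced by heap words on a finite group.

\section{Membership in NP}
\label{sec:NP}

\subsection{Contraction}

We use a contraction argument like that in the proof of \cite[Theorem~4.1]{VSS}. Cutting a word at polynomially many positions and compressing the pieces is also the strategy of~\cite{FK}.

Fix ideals $S=I_0\supset I_1\supset\dots\supset I_r=\varnothing$ such that each difference $I_{d-1}\setminus I_d$ is a single $\mathscr J$-class. We regard $A\subseteq S^n$ as an alphabet and write $w_j$ for the value of $w\in A^+$ in coordinate $j$. A congruence $\approx$ on $A^+$ is \emph{admissible} if $w\approx w'$ and $w_j\in J\up$ imply $w'_j\in J\up$, for all $j$ and all regular $\mathscr J$-classes $J$. Given such a congruence, write $w\equiv_dw'$ if $w\approx w'$ and, for every $j$, either $w_j=w'_j$ or $w_j,w'_j\in I_d$. This is a congruence. The relation $\equiv_0$ is $\approx$, while $\equiv_r$ implies equality in $S^n$.

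\begin{Lemma}
\label{lm:contraction}
Let $J:=I_{d-1}\setminus I_d$. In every word $w$ one can mark at most $2n$ positions so that the following holds. If $w'$ arises by replacing the maximal unmarked factors with $\equiv_{d-1}$-equivalent words, then for every $j$ either $w_j=w'_j$, or $w_j,w'_j\in I_d$, or $J$ is regular and $w_j,w'_j$ are $\mathscr H$-related elements of $J$.
\end{Lemma}

\begin{proof}
As $w'\equiv_{d-1}w$, only the coordinates with $w_j\in I_{d-1}$ matter. For each of them, mark the last letter of the shortest prefix $\pi$ with $\pi_j\in I_{d-1}$, and the first letter of the shortest such suffix. Write $w=\pi\sigma$ and, correspondingly, $w'=\pi'\sigma'$. The unmarked factors of $\pi$ have their $j$th values outside $I_{d-1}$, so $\pi'_j=\pi_j$.

If $J$ is not regular, then $I_{d-1}I_{d-1}\subseteq I_d$. The claim follows because $\sigma_j$ and $\sigma'_j$ are equal or both lie in $I_{d-1}$. If $J$ is regular, then $J=I_{d-1}\cap J\up$. By admissibility, $w_j$ and $w'_j$ both lie in $I_d$ or both lie in $J$. In the latter case $w_j\gR\pi_j\gR w'_j$ and, dually, $w_j\gL w'_j$.
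\end{proof}

Contraction thus leaves an error only within $\mathscr H$-classes. We remove it in two different ways.

\subsection{Completely regular semigroups}

\begin{Theorem}
\label{thm:cr}
If $S$ is a finite completely regular semigroup, then $\SMP(S)$ is in NP. It is in P if all descendants of $\F_0$ are tame, and it is NP-complete otherwise.
\end{Theorem}

\begin{proof}
Conditions (A) and (B) hold and $\F_S=\F_0$, so by Theorem~\ref{thm:dichotomy} only membership in NP needs proof. Let $w\approx w'$ mean that $w$ and $w'$ contain the same letters. This is admissible by Lemma~\ref{lm:DS}(i). We show by induction on $d$ that every word $w$ is $\equiv_d$-equivalent to a word with a straight-line program of size polynomial in $n$ and $|A|$. For $d=r$ these programs are the required certificates.

For $d=0$ take the product of the letters of $w$. For $d>0$, apply Lemma~\ref{lm:contraction} and replace the at most $2n+1$ unmarked factors according to the induction hypothesis. The resulting word $w'$ has a short program. Let $B$ be the set of letters of $w$, and let $T$ be the projection of $\langle B\rangle$ to the coordinates with $w_j\notin I_d$.

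The values of $w$ and $w'$ in $T$ are $\mathscr H$-related, and they lie in the kernel by Lemma~\ref{lm:DS}(ii). So the value of $w$ lies in $gTg$, where $g$ is the value of $(w')^\omega$. By Lemma~\ref{lm:generators} and the group algorithms, it is the value of some $v\in B^+$ with a short program. In the remaining coordinates $w'_j\in I_d$. Therefore $w\equiv_d(w')^\omega v$.
\end{proof}

\subsection{Semigroups with solvable subgroups}

Write $w\approx_tw'$ if $w$ and $w'$ have the same prefixes, suffixes and factors of length at most $t$.

\begin{Lemma}
\label{lm:local}
If $eSe\in\DS$ for all $e\in E$, then $\approx_t$ is admissible for some $t$ depending only on $S$.
\end{Lemma}

\begin{proof}
Let $J$ be a regular $\mathscr J$-class. Let $s,s'$ be products of elements of $eSe$ with the same set of factors, and suppose that $xsy\in J\up$, where $x,y\in S^1$. Choose $a,b\in S^1$ such that $f:=axsyb$ is an idempotent in $J$, and put $z:=eybaxe$. Then $ax(sz)^\omega syb=f$, so $(sz)^\omega\in J\up$. By Lemma~\ref{lm:DS}(ii), applied in $eSe$, we have $(s'z)^\omega\gJ(sz)^\omega$. Since $xs'y$ is a factor of $zs'z$, it follows that $xs'y\in J\up$.

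Consequently, in the quotient of $S$ by the syntactic congruence of $J\up$, all local submonoids are semilattices. By the theorem of Brzozowski, Simon and McNaughton~\cite{BS,McN}, the product of a sequence in such a finite semigroup depends only on the $\approx_t$-class of the sequence, for all sufficiently large $t$.
\end{proof}

For a finite group $G$, let $\mathsf D(G)$ be the least $m$ such that every sequence of $m$ elements has a non-empty subsequence whose product, in the given order, is $1$. Cutting a sequence into consecutive segments shows that $\mathsf D(G)\le\mathsf D(H)\,\mathsf D(G/H)$ for every normal subgroup $H$. Moreover, $\mathsf D(\mathbb Z_p^{\,m})=m(p-1)+1$ for prime $p$~\cite{Ols}. Hence $\mathsf D(\Gamma^n)$ is bounded by a polynomial in $n$ for each fixed solvable group $\Gamma$.

\begin{Proposition}
\label{prop:short}
Let $eSe\in\DS$ for all $e\in E$, and let $\Gamma$ be the direct product of the maximal subgroups of $S$. Then every element of $\langle A\rangle\le S^n$ is the value of a word whose length is polynomial in $n$, $|A|$ and $\mathsf D(\Gamma^n)$.
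\end{Proposition}

\begin{proof}
We use the congruence $\approx_t$ from Lemma~\ref{lm:local}. Put
\[
m:=\mathsf D(\Gamma^n),\qquad L_0:=(|A|^t+2)^2+t,\qquad L_d:=m(2n+1)(L_{d-1}+1).
\]
We show that every word $w$ of length at least $L_d$ is $\equiv_d$-equivalent to a shorter word.

For $d=0$, list the factors of length $t$ of $w$ from left to right. At most $|A|^t$ of them are first occurrences, so there are $|A|^t+1$ consecutive ones that are not. Two of these coincide. We delete the letters from the start of the first up to, but not including, the start of the second.

Let $d>0$ and $J:=I_{d-1}\setminus I_d$. Write $w=v_1\cdots v_m$ with each $v_i$ of length at least $(2n+1)(L_{d-1}+1)$. When marked as in Lemma~\ref{lm:contraction}, $v_i$ has an unmarked factor of length at least $L_{d-1}$. By shortening that factor we obtain a word $v'_i$. If $J$ is not regular, then $v'_i\equiv_dv_i$ and we are done. Let $J$ be regular. For $X\subseteq\{1,\dots,m\}$, let $w^X$ arise by replacing $v_i$ with $v'_i$ for all $i\in X$. Then $w^X\equiv_{d-1}w$, and by admissibility $w_j\in I_d$ implies $w^X_j\in I_d$.

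It remains to consider a coordinate in which the value of $w$ lies in $J$. We identify words with their values there. Choose an idempotent $e\gR w$, and let $G$ be its $\mathscr H$-class. If $v'_i=v_i$, put $\delta_i:=e$. Otherwise $v_i$ and $v'_i$ are $\mathscr H$-related in $J$. With $p_i:=v_1\cdots v_{i-1}$, we then have $p_iv'_i\gR p_iv_i\gR e$ and $p_iv'_i\gL v'_i\gL v_i\gL p_iv_i$. By Green's lemma, $p_iv'_i=\delta_ip_iv_i$ for some $\delta_i\in G$. Working from left to right, we obtain
\[
w^X=\delta_{i_1}\cdots\delta_{i_s}w\qquad\text{for }X=\{i_1<\dots<i_s\}.
\]
By the choice of $m$, some non-empty $X$ makes these products trivial in all such coordinates at once. Then $w^X\equiv_dw$, and $w^X$ is shorter than $w$.
\end{proof}

\begin{Theorem}
\label{thm:solvable}
Let $S$ be a finite semigroup whose subgroups are solvable. If $eSe\notin\DS$ for some $e\in E$, then $\SMP(S)$ is PSPACE-complete. Otherwise $\SMP(S)$ is in P or is NP-complete, according as the criterion of Theorem~\ref{thm:dichotomy} holds or fails.
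\end{Theorem}

\begin{proof}
In the first case there are $s,t\in eSe$ with $sts=s\notin\Gr S$, and Proposition~\ref{prop:steindl}(ii) applies. In the second case $\SMP(S)$ is in NP by Proposition~\ref{prop:short}, and Theorem~\ref{thm:dichotomy} applies.
\end{proof}

\section{Concluding remarks}
\label{sec:final}

\subsection{The remaining case of the trichotomy}
\label{subsec:solvable}

Solvability was used only to bound $\mathsf D(\Gamma^n)$. Theorem~\ref{thm:solvable} would therefore hold for all finite semigroups if the following question had a positive answer: is $\mathsf D(G^n)$ polynomially bounded in $n$ for every fixed finite group $G$? We do not know the answer even for $G=A_5$. Theorems~\ref{thm:dichotomy} and~\ref{thm:cr} do not depend on it.

\subsection{Semigroups as part of the input}

Fleischer and Kufleitner~\cite{FK} studied the \emph{intersection problem} for a class of finite monoids. One is given homomorphisms $\varphi_i\colon A^*\to M_i$ to monoids of the class, presented by multiplication tables, and subsets $F_i\subseteq M_i$. The question is whether $\bigcap_i\varphi_i^{-1}(F_i)$ is non-empty. They proved that the problem is PSPACE-complete for every pseudovariety not contained in $\DS$, and conjectured that it lies in NP for $\DS$. Proposition~\ref{prop:short} confirms this for each fixed monoid in $\DS$ with solvable subgroups. When the groups may vary, however, the conjecture fails unless $\mathrm{NP}=\mathrm{PSPACE}$. As in~\cite{VSS}, the obstruction combines groups with the monoid $N_2^1:=\{1,a,0\}$, in which $a^2=0$.

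\begin{Proposition}
The intersection problem for monoids in $\DS$ is PSPACE-complete, even if all their subgroups are cyclic.
\end{Proposition}

\begin{proof}
Membership in PSPACE is known~\cite{Koz,FK}. For a prime $p$, two kinds of counting modulo $p$ can be done by small monoids in $\DS$ with cyclic subgroups.

First, let $B\subseteq A$ and declare some pairs in $B\times B$ bad. Take the Rees matrix semigroup $B\times\mathbb Z_p\times B$ whose sandwich matrix is the indicator of the bad pairs, and adjoin an identity. This monoid records the first letter, the last letter, and the number modulo $p$ of bad adjacent pairs in the projection of a word to $B$.

Second, let $Y,B\subseteq A$ be disjoint. The occurrences of letters of $Y$ cut a word into \emph{$Y$-gaps}, and we call a gap bad if it has at least two occurrences of letters of $B$. Take the monoid $N_2^1\cup(N_2^1\times\mathbb Z_p\times N_2^1)$, an instance of the construction of Rhodes and Allen~\cite{RA}. In it, $N_2^1$ multiplies the outer entries of triples, and
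\[
(s,i,t)(s',i',t'):=(s,\,i+i'+\varepsilon,\,t'),
\]
where $\varepsilon=1$ if $ts'=0$ and $\varepsilon=0$ otherwise. Map $Y$ to $(1,0,1)$, $B$ to $a$, and the other letters to $1$. The value of a word determines its number of bad gaps modulo $p$.

Fix a deterministic linear bounded automaton with a PSPACE-complete language. For a given input, an accepting run has at most $2^m$ steps, where $m$ is linear in the input length. Let $B$ consist of the pairs (cell, transition). A word over $B$ is an accepting run exactly when it satisfies certain conditions on first letters, last letters and adjacent pairs. Those on the word itself check the states and head positions. Those on its projections to the letters of single cells check the tape symbols.

Add letters $z_1,\dots,z_m$. Require that no $\{z_1,\dots,z_{i-1}\}$-gap contain $z_i$ twice, for $i=1,\dots,m$, and that no $\{z_1,\dots,z_m\}$-gap contain two letters of $B$. An accepting run yields a word meeting all requirements: distribute its letters over the $2^m$ gaps of the Zimin word in which $z_i$ occurs $2^{i-1}$ times.

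Now relax each requirement that there be no bad pairs or gaps, asking only that their number be divisible by each of the first $m+1$ primes. This gives an instance of polynomial size. In a solution, any such number that is at most $2^m$ must be $0$. By induction on $i$, there are at most $2^{i-1}$ gaps for $\{z_1,\dots,z_{i-1}\}$, and so none of them is bad. Hence the solution has at most $2^m$ letters from $B$. It therefore has no bad pairs, and its projection to $B$ is an accepting run.
\end{proof}

\end{document}
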